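\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{empt}[thm]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tot}{\mathbin{\widetilde{\otimes}}}

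\begin{document}

\title{Weights and companions for convergent $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abe and Caro set up the six operations for arithmetic $\mathcal D$-modules on couples $(Y,X)$ over a finite field, and obtained a theory of weights when $X$ is proper. We treat arbitrary couples. The modules obtained from mixed overconvergent ones by restriction, subquotients and extensions are mixed, are stable under the six operations, and satisfy Deligne's estimates. An irreducible convergent subquotient of an overconvergent $F$-isocrystal is itself overconvergent as soon as its Frobenius polynomials are defined over a number field. Both statements fail for general convergent $F$-isocrystals, whose weights on an affine variety can be prescribed freely.
\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{De}, Deligne established the theory of weights for $\ell$-adic sheaves over a finite field. He also conjectured that an irreducible lisse sheaf with finite determinant is pure, has Frobenius polynomials defined over a number field, and has companions at the other primes. Both the theory and the conjecture have $p$-adic counterparts. After the work of Crew \cite{Cr2} and Kedlaya \cite{KeW} on rigid cohomology, Abe and Caro \cite{AC} proved that weights of arithmetic $\mathcal D$-modules are compatible with the six operations and with intermediate extension. Abe \cite{Abe}, Abe--Esnault \cite{AE} and Kedlaya \cite{KeC} then proved purity and the existence of $\ell$-adic companions for overconvergent $F$-isocrystals on smooth varieties.

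These results require overconvergence along the whole boundary of a compactification. The slope filtration, which has no $\ell$-adic analogue, does not respect this condition: the unit-root part of an overconvergent $F$-isocrystal is in general only convergent. The formalism of \cite{AC} does contain such objects. It is built on \emph{couples} $(Y,X)$, where $Y$ is open in $X$ and overconvergence is imposed only along $X\setminus Y$. Mixedness is defined there for every couple, but the main theorems assume that $X$ is proper. What happens otherwise is left open in \cite[Remarks 2.1.11 and 3.6.9]{AC}.

Let us state our results. We call a module on $(Y,X)$ \emph{admissible} if each of its constituents is a subquotient of the restriction of an $\iota$-mixed module on $(Y,\overline X)$, where $\overline X$ is a compactification of $X$. A complex is admissible if its cohomology modules are. The slope pieces of a mixed overconvergent $F$-isocrystal with constant Newton polygon are the basic examples.

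\begin{Mthm}
(i) On every couple, admissible complexes are $\iota$-mixed. They are stable under $\DD$, $\otimes$, $\tot$, under $u^+$ and $u^!$ for every morphism of couples $u$, and under $u_+$ and $u_!$ for every complete morphism $u$. On admissible complexes these functors satisfy the same estimates of weights as in the proper case.

(ii) Let $X$ be a smooth connected variety, and let $M$ be an irreducible convergent subquotient of an overconvergent $F$-isocrystal on $X$ with coefficients in $\Qb_p$. If the Frobenius polynomials of $M$ are defined over a number field, then $M$ is overconvergent.

(iii) Neither statement extends to all objects. On the couple $(\A^2,\A^2)$ there is an $\iota$-mixed module whose dual is not $\iota$-mixed. On $\A^1$ there is an absolutely irreducible convergent $F$-isocrystal of rank two and trivial determinant which is pure and has Frobenius polynomials defined over a quadratic field, but is not overconvergent and has no $\ell$-adic companion.
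\end{Mthm}

Purity of intermediate extensions cannot be added to (i). This is already visible on Dwork's unit-root crystal, as we recall in \S3.1.

The proof of (i) rests on the proper case. The difficulty is that a subquotient on $(Y,X)$ need not extend to $(Y,\overline X)$, so only exact functors carry information from one couple to the other. We reduce everything to exact functors by two ideas of Beilinson \cite{Be}: unipotent nearby cycles, constructed $p$-adically in \cite{AC2}, and cohomology with mixed boundary conditions, also used by Nori \cite{No}. The proof of (ii) combines D'Addezio's parabolicity theorem \cite{DA2} with the realization of Weyl group elements by local Galois actions, a method of Prasad--Rapinchuk \cite{PR} and Jouve--Kowalski--Zywina \cite{JKZ}. For (iii) we prescribe Frobenius elements by successive approximation, as Khare, Larsen and Ramakrishna \cite{KLR} did over number fields. Wild ramification at infinity replaces their auxiliary primes.

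The scope of the paper is limited to the non-proper theory. It does not advance the main open conjectures on weights, such as independence of $\ell$ or the existence of companions on normal varieties. Nor does it settle the question in \cite[Remark 2.1.10]{AC}.

The paper is arranged as follows. In \S1 we introduce admissible modules and prove (i), treating first pull-backs, then push-forwards, and finally weights. In \S2 we prove (ii). The counterexamples occupy \S3.

\subsection*{Notation and convention}

We work in situation (B) of \cite{AC}. Thus $k$ has $q$ elements and characteristic $p$, the field $K$ is a finite extension of $\Q_p$ with residue field $k$, and $\iota\colon\Qb_p\cong\mathbb C$ is fixed. The $q$-th power Frobenius is lifted to the identity of $K$. For a closed point $x$ we put $q_x=\#k(x)$. The \emph{Frobenius polynomial} of an isocrystal or a lisse sheaf at $x$ is the characteristic polynomial of the $q_x$-Frobenius on its fiber.

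Couples are denoted by bold letters, as in $\bY=(Y,X)$. A morphism $(Y,X)\to(Y',X')$ is \emph{complete} if $X\to X'$ is proper. We call it affine, an open immersion or a closed immersion if it is complete and $Y\to Y'$ has the property in question. A locally closed subvariety $Z\subset Y$ defines the couple $\bZ$ formed by $Z$ and its closure in $X$.

We write $D(\bY)$ for $F\text{-}D^{\mathrm b}_{\mathrm{ovhol}}(\bY/K)$, $\Hol(\bY)$ for its heart, and $\cH^n$ for the cohomology functors. Objects of the heart are called \emph{modules}. If $X$ is proper these categories depend only on $Y$, and we write $D(Y)$ and $\Hol(Y)$. The words mixed and pure refer to $\iota$. The weight of an isocrystal viewed as a module differs from its usual pointwise weight by $\dim Y$ \cite[2.1.4]{AC}. We use pointwise weights in \S3.

\section{Admissible modules on couples}

\subsection{Restriction from a compactification}

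\begin{empt}\label{recall}
We use the following results of \cite{AC}.
\begin{itemize}
\item[(a)] Every module has finite length (1.2.13). The functors $\DD$ and $\boxtimes$ and the pull-back by an open immersion are t-exact (1.3.1--1.3.3).
\item[(b)] If $u$ is affine, then $u_+$ is right t-exact and $u_!$ is left t-exact. Both are t-exact if $u$ is an affine immersion (1.3.13).
\item[(c)] Base change $v^!u_+\cong u'_+v'^!$ holds for every square of couples which is cartesian on the first components and in which $u$ and $u'$ are complete (1.3.10).
\item[(d)] A complete morphism which is the identity on $Y$ induces an equivalence compatible with the t-structures (1.2.8). We use it freely to modify $X$.
\item[(e)] For complementary closed and open immersions $i$ and $j$ there is a triangle $i_+i^!\to\mathrm{id}\to j_+j^!$ (1.1.8), and dually a triangle $j_!j^+\to\mathrm{id}\to i_+i^+$.
\item[(f)] On couples with $X$ proper, the six operations preserve mixedness, and $u_+$ preserves the condition of having weight $\geq w$. The cohomology modules of a mixed complex are mixed (4.1.2, 4.1.3).
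\end{itemize}
\end{empt}

\begin{empt}\label{res}
Let $(Y,X,\mathcal P,\mathcal Q)$ be an l.p.\ frame of $\bY$, and let $\overline X$ be the closure of $X$ in the special fiber of $\mathcal Q$. Extraordinary pull-back along $(Y,X)\to(Y,\overline X)$ gives a functor
\[
\res\colon D(Y)\longrightarrow D(\bY).
\]
By transitivity and \ref{recall}(d), it does not depend on the frame. It is computed by restricting sheaves from $\mathcal Q$ to the open subset $\mathcal P$. Hence it is t-exact and commutes with $\DD$ and $\tot$. It commutes with $u^!$ by transitivity and with $u_+$ by \ref{recall}(c). It therefore commutes with all six operations and with $\boxtimes$.
\end{empt}

\begin{dfn}
The category of \emph{admissible modules} on $\bY$ is the smallest Serre subcategory of $\Hol(\bY)$ which contains $\res(\E)$ for every mixed $\E\in\Hol(Y)$. An object of $D(\bY)$ is \emph{admissible} if all its cohomology modules are admissible.
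\end{dfn}

Admissibility is stable under Tate twists. If two terms of a distinguished triangle are admissible, so is the third. By truncation, a functor preserves admissible complexes once it sends admissible modules to admissible complexes.

\begin{lem}\label{exact}
A composite of functors of the form $\DD$, $u^+$, $u^!$, $u_+$, $u_!$ preserves admissibility if it is t-exact. The exterior product of two admissible complexes is admissible.
\end{lem}

\begin{proof}
Let $\Phi$ be such a composite. By exactness, the modules $\M$ for which $\Phi(\M)$ is admissible form a Serre subcategory. For $\E$ mixed we have $\Phi(\res\,\E)=\res\,\cH^0\Phi(\E)$, and $\cH^0\Phi(\E)$ is mixed by \ref{recall}(f). This proves the first assertion.

The same argument shows that $\res(\E)\boxtimes-$ preserves admissibility. Now fix an admissible module $\N$. The modules $\M$ for which $\M\boxtimes\N$ is admissible form a Serre subcategory, and we have just seen that it contains every $\res(\E)$.
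\end{proof}

\begin{lem}\label{local}
Let $j_a\colon\bY_a\to\bY$ be a finite covering of $Y$ by affine open subsets. A complex $\M$ is admissible if and only if every $j_a^!\M$ is admissible.
\end{lem}

\begin{proof}
We may assume that $\M$ is a module. The functors $j_a^!$ and $j_{a+}$ are t-exact, so they preserve admissibility. The adjunction map $\M\to\bigoplus_a j_{a+}j_a^!\M$ is injective, since its kernel vanishes on every $Y_a$.
\end{proof}

\subsection{Stability under pull-backs}

The essential case is that of a principal closed subvariety. A module $\res(\E)$ can have constituents supported on this subvariety even when $\E$ has none, and we have to show that they are admissible on the subvariety.

\begin{empt}\label{log}
Assume that $Y$ is affine. Let $f$ be a function on $Y$, let $i\colon\bZ\to\bY$ be its zero locus, and let $j\colon\bU\to\bY$ be the complement. After replacing $X$ by the closure of the graph of $f$ in $X\times\PP^1$, we have a morphism $f\colon\bU\to(\Gm,\PP^1)$.

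For a module $\M$ on $\bU$, put $h^a(\M)=\cH^a(i^+j_+\M)$. Since $j_!$ and $j_+$ are t-exact, $h^a=0$ for $a\neq-1,0$, and there is an exact sequence
\[
0\to i_+h^{-1}(\M)\to j_!\M\to j_+\M\to i_+h^0(\M)\to0 .
\]
The functor $h^{-1}$ is left exact and $h^0$ is right exact.

Let $\Lambda_n$ be the unipotent overconvergent $F$-isocrystal on $\Gm$ with basis $(\log z)^a/a!$, $0\leq a<n$. We shift and twist it so that $\Lambda_1$ is the unit for $\tot$. Put $\M_n=\M\tot f^!\Lambda_n$. This is a successive extension of Tate twists of $\M$, so it is a module, and it depends exactly on $\M$. There are exact sequences
\[
0\to\M_n\to\M_{n+m}\to\M_m(-n)\to0 .
\]
Forgetting Frobenius structures, $\M_n$ has the nilpotent endomorphism $t=d/d(\log z)$.

We use Beilinson's lemma, proved for arithmetic $\mathcal D$-modules in \cite[\S2]{AC2}:
\begin{quote}
For every module $\M$ on $\bU$ there is an integer $m$ such that, for all $n$, the endomorphism $t^m$ annihilates the cokernel of $j_!\M_n\to j_+\M_n$.
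\end{quote}
This assertion can be checked on the couples $(Y_0,Y_0)$ with $Y_0$ open in $Y$, because restriction is exact and faithful \cite[1.2.10]{AC}. It is therefore harmless to require that $f$ lift to a frame.
\end{empt}

\begin{lem}\label{nearby}
If $\M$ is an admissible module on $\bU$, then $h^{-1}(\M)$ and $h^0(\M)$ are admissible modules on $\bZ$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the class of modules $\M$ on $\bU$ such that $h^{-1}(\M_n)$ is admissible for every $n$. By \ref{res} and \ref{recall}(f), it contains $\res(\E)$ for every mixed $\E$. By left exactness, it is stable under submodules and extensions.

We claim that $h^0(\M_n)$ is admissible for $\M\in\mathcal S$. Choose $m\geq1$ as in \ref{log}. The endomorphism $t^m$ of $\M_{n+m}$ is a surjection onto $\M_n$ followed by the inclusion. Since $h^0$ is right exact, the image of $h^0(\M_n)\to h^0(\M_{n+m})$ is $t^mh^0(\M_{n+m})=0$. The long exact sequence then shows that $h^0(\M_n)$ is a quotient of $h^{-1}(\M_m)(-n)$, which proves the claim.

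Let $0\to\M'\to\M\to\M''\to0$ be exact with $\M\in\mathcal S$. Then $\M'\in\mathcal S$, and the exact sequence
\[
h^{-1}(\M_n)\to h^{-1}(\M''_n)\to h^0(\M'_n)
\]
shows that $\M''\in\mathcal S$. Thus $\mathcal S$ is a Serre subcategory, and it contains all admissible modules. Taking $n=1$ gives the lemma.
\end{proof}

\begin{prop}\label{closed}
For a closed immersion $i\colon\bZ\to\bY$, the functors $i^!$ and $i^+$ preserve admissibility.
\end{prop}

\begin{proof}
By duality it suffices to treat $i^!$. By Lemma \ref{local} and transitivity, we may assume that we are in the situation of \ref{log}.

Let $\mathcal B$ be the Serre subcategory of $\Hol(\bY)$ consisting of the modules whose constituents supported on $Z$ are all of the form $i_+\N$ with $\N$ admissible. If $\M$ is a simple admissible module on $\bU$, then $j_+\M$ is an extension of $i_+h^0(\M)$ by $j_{!+}\M$. The latter is simple \cite[1.4.7]{AC} and is not supported on $Z$. Hence $j_+\M\in\mathcal B$ by Lemma \ref{nearby}. By exactness of $j_+$, the same holds for every admissible $\M$.

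For a mixed $\E\in\Hol(Y)$ we have an exact sequence
\[
0\to i_+\res(\cH^0i^!\E)\to\res(\E)\to j_+\res(j^!\E),
\]
so $\res(\E)\in\mathcal B$. Consequently every admissible module on $\bY$ lies in $\mathcal B$.

Finally let $\M$ be an admissible module on $\bY$. The cohomology modules of $i_+i^!\M$ are the kernel and the cokernel of $\M\to j_+j^!\M$. They lie in $\mathcal B$ and are supported on $Z$. Thus $i^!\M$ is admissible.
\end{proof}

\begin{cor}\label{pull}
For every morphism of couples $u$, the functors $u^!$ and $u^+$ preserve admissibility. So do $\tot$ and $\otimes$.
\end{cor}

\begin{proof}
A morphism $u\colon\bY\to\bY'$ is the composite of its graph, which is a closed immersion, and the projection $\pi\colon\bY\times\bY'\to\bY'$. Let $\omega_{\bY}$ be the extraordinary pull-back of $K$ to $\bY$. It is the restriction of a mixed complex, and it is the unit for $\tot$. Hence $\pi^!\M=\omega_{\bY}\boxtimes\M$ is admissible when $\M$ is, by Lemma \ref{exact}. Together with Proposition \ref{closed}, this settles $u^!$.

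The functor $\tot$ is the extraordinary pull-back of $\boxtimes$ along the diagonal. The remaining cases follow by duality.
\end{proof}

\subsection{Stability under push-forwards}

\begin{empt}
Fix a couple $\bY=(Y,X)$. For an open subset $C\subset\PP^1$, write $C_{\bY}$ for the couple $(C\times Y,\PP^1\times X)$. Consider the open immersions and projections
\[
(\Gm)_{\bY}\xrightarrow{\ v\ }(\PP^1\setminus\{\infty\})_{\bY}\xrightarrow{\ \pi\ }\bY,
\qquad
(\Gm)_{\bY}\xrightarrow{\ v'\ }(\PP^1\setminus\{0\})_{\bY}\xrightarrow{\ \pi'\ }\bY .
\]
All four morphisms are affine.
\end{empt}

\begin{lem}\label{line}
We have $\pi_+v_!\cong\pi'_!v'_+$, and this functor is t-exact.
\end{lem}

\begin{proof}
Let $J$ and $J'$ be the open immersions of $(\PP^1\setminus\{\infty\})_{\bY}$ and $(\PP^1\setminus\{0\})_{\bY}$ into $\PP^1_{\bY}$. The ordinary pull-back of $J_+v_!\N$ to the zero section vanishes. Its restriction along $J'$ is $v'_+\N$ by base change. Hence $J_+v_!\N\cong J'_!v'_+\N$ by \ref{recall}(e). Pushing forward along the proper morphism $\PP^1_{\bY}\to\bY$ gives the isomorphism.

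By \ref{recall}(b), the functor $\pi_+v_!$ is right t-exact and $\pi'_!v'_+$ is left t-exact.
\end{proof}

\begin{prop}\label{push}
For a complete morphism $u\colon\bY'\to\bY$, the functors $u_+$ and $u_!$ preserve admissibility.
\end{prop}

\begin{proof}
By duality we only consider $u_+$. By Lemma \ref{local} and base change we may assume that $Y$ is affine. By the localization triangle, Corollary \ref{pull} and noetherian induction, we may also assume that $Y'$ is affine.

Choose a closed immersion $Y'\to\A^n\times Y$ over $Y$, and replace $X'$ by the closure of $Y'$ in $(\PP^1)^n\times X'$. Then $u$ factors as a closed immersion into $(\A^n\times Y,(\PP^1)^n\times X)$ followed by $n$ projections of the form $\pi$ above. Push-forward by the closed immersion is t-exact, so Lemma \ref{exact} applies to it.

It remains to treat $\pi$. Let $s$ be the zero section. For an admissible $\M$ we have a triangle
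\[
\pi_+v_!(v^+\M)\to\pi_+\M\to s^+\M\xrightarrow{+1}.
\]
The first term is admissible by Lemmas \ref{line} and \ref{exact}, and the last by Proposition \ref{closed}.
\end{proof}

\subsection{Weights}

Recall from \cite[2.2.2]{AC} that $\M\in D(\bY)$ is mixed if there is a smooth stratification of $Y$ with the following property: the extraordinary pull-back of $\M$ to each stratum has as cohomology modules isocrystals with pure constituents. A mixed complex has weight $\geq w$ (resp.\ $\leq w$) if $i_y^!\M$ (resp.\ $i_y^+\M$) does for every closed point $y$ of $Y$.

\begin{prop}\label{mixed}
Every admissible complex is mixed.
\end{prop}

\begin{proof}
By Corollary \ref{pull} and noetherian induction, it suffices to prove the following. If $Y$ is smooth and irreducible and $\M$ is an admissible module, then over a dense open subset $\M$ is an isocrystal with pure constituents.

Every module is an isocrystal over a dense open subset \cite{Ca}. A simple module remains simple or becomes zero when $Y$ shrinks \cite[1.4.6]{AC}. We may therefore assume that $\M$ is a simple isocrystal and a constituent of $\res(\E)$, with $\E$ mixed.

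After shrinking $Y$, the module $\E$ is a successive extension of pure isocrystals, so we may take $\E$ to be a pure isocrystal. Shrinking once more, all terms and successive quotients of a Jordan--H\"older filtration of $\res(\E)$ are isocrystals. Taking the fiber at a closed point is exact on isocrystals. Hence each fiber of $\M$ is a subquotient of the corresponding fiber of $\E$, and $\M$ is pure.
\end{proof}

\begin{thm}\label{weights}
On admissible complexes, the following hold.
\begin{enumerate}
\item The functors $u^!$ and $u_+$ preserve weight $\geq w$.
\item The functors $u^+$ and $u_!$ preserve weight $\leq w$.
\item The functor $\DD$ exchanges weight $\geq w$ and weight $\leq-w$.
\item Lower bounds for weights add under $\tot$, and upper bounds add under $\otimes$.
\end{enumerate}
\end{thm}

\begin{proof}
All the complexes produced by these functors are admissible, hence mixed. Only the conditions at closed points remain. Assertion 3 follows from $i_y^+\DD\cong\DD i_y^!$. The assertion for $u^!$ follows from transitivity, and that for $\tot$ from the commutation of $i_y^!$ with $\tot$.

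Let $u\colon(Y',X')\to(Y,X)$ be complete, let $\M$ have weight $\geq w$, and let $y$ be a closed point of $Y$. By base change, $i_y^!u_+\M$ is the push-forward of the extraordinary pull-back of $\M$ to the couple $(Y'_y,X'_y)$. This pull-back has weight $\geq w$, and $X'_y$ is proper. Thus \ref{recall}(f) applies. The other assertions follow by duality.
\end{proof}

This completes the proof of part (i) of the Main Theorem.

\section{Fields of coefficients}

In this section $X$ is smooth and connected, and $F$-isocrystals have coefficients in $\Qb_p$. We denote by $\Qb$ the algebraic closure of $\Q$ in $\Qb_p$. The monodromy group of an object is the Tannakian group of the category which it generates, Frobenius structures included.

\subsection{Monodromy groups}

\begin{empt}\label{facts}
We need the following results.
\begin{itemize}
\item[(a)] The functor from overconvergent to convergent $F$-isocrystals is fully faithful \cite{KeF}.

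\item[(b)] An irreducible overconvergent $F$-isocrystal acquires a determinant of finite order after twisting by a rank one object pulled back from $\mathrm{Spec}\,k$. Let $E$ be irreducible with determinant of finite order. Its Frobenius polynomials are defined over a number field. The neutral component $G$ of its monodromy group $G^+$ is semisimple. On some connected finite \'etale cover of $X$, the monodromy group of $E$ is $G$. See \cite{Abe,AE,KeC,DA1}.

\item[(c)] Let $H\subset G^+$ be the monodromy group of $E$ as a convergent $F$-isocrystal. Then $H\cap G$ is a parabolic subgroup of $G$. When the slopes are constant this is the parabolicity theorem \cite{DA2}. The general case follows by restricting to a dense open subset with constant slopes, which does not change $G^+$ and can only make $H$ smaller.

\item[(d)] Suppose that $G^+=G$, and regard $G$ as a split group over $\Q$, with split maximal torus $T$ and Weyl group $W$. Frobenius at a closed point $x$ defines a class $c_x\in(T/W)(\Qb)$. For every $\ell\neq p$ and every embedding $\Qb\to\Qb_\ell$, there is a continuous homomorphism $\rho\colon\pi_1(X)\to G(\Qb_\ell)$ with Zariski dense image such that $\rho(\Fr_x)$ has class $c_x$ for all $x$. See \cite[Theorem 3.7]{HKKP}, and \cite{Dr,DA1} for the underlying results.
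\end{itemize}
In (d), all the $c_x$ are defined over one number field. Indeed, finitely many irreducible characters generate the ring of functions on $T/W$, and (b) applies to the corresponding isocrystals.
\end{empt}

\begin{lem}\label{weyl}
In the situation of \ref{facts}(d), let $L\subset\Qb$ be a number field, and let $\Omega$ be a finite multiset of characters of $T$. Assume that every class $c_x$ has a representative $t_x\in T(\Qb)$ such that $\prod_{\omega\in\Omega}(z-\omega(t_x))$ lies in $L[z]$. Then $\Omega$ is stable under $W$.
\end{lem}

\begin{proof}
{\bf 1)} We first arrange that $\rho$ has open image in $G(\Q_\ell)$. By \ref{facts}(d) and Chebotarev's theorem, there is a point $x_0$ such that the centralizer of $t_{x_0}$ is $T$. Enlarge $L$ so that $t_{x_0}$ and all the $c_x$ are defined over it. Choose $\ell\neq p$ and an embedding $\Qb\to\Qb_\ell$ which sends $L$ into $\Q_\ell$. Take the corresponding $\rho$, and conjugate it so that $\rho(\Fr_{x_0})=t_{x_0}$.

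For $\sigma\in\mathrm{Gal}(\Qb_\ell/\Q_\ell)$, the homomorphisms $\sigma\rho$ and $\rho$ have the same Frobenius classes. Their composites with a faithful representation of $G$ are semisimple with the same character, hence isomorphic. By Zariski density, $\sigma\rho=\theta_\sigma\circ\rho$ for a unique automorphism $\theta_\sigma$ of $G$ over $\Qb_\ell$. It acts trivially on $T/W$, so it is inner. It fixes $t_{x_0}$, so it lies in the adjoint torus $T^{\mathrm{ad}}(\Qb_\ell)$.

The $\theta_\sigma$ form a cocycle, which is continuous because $\rho$ is defined over a finite extension of $\Q_\ell$. By Hilbert's Theorem 90, a conjugate of $\rho$ takes values in $G(\Q_\ell)$. Its image is compact and Zariski dense. The Lie algebra of the image is therefore an ideal with non-zero projection to every simple factor, and the image is open.

{\bf 2)} Let $w\in W$. The split group $G$ over $\Q_\ell$ has an unramified maximal torus $T_w$ of type $w$. Consider the elements of $G(\Q_\ell)$ which are conjugate to an element of $T_w(\Q_\ell)$ with centralizer $T_w$, and on whose class the distinct characters in $W\cdot\Omega$ take distinct values. They form an open set which accumulates at $1$. By Chebotarev's theorem, it contains some $\rho(\Fr_x)$.

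Let $\varphi\in\mathrm{Gal}(\Qb_\ell/\Q_\ell)$ be a lift of Frobenius. Then $\varphi(t_x)=w'(t_x)$ for some conjugate $w'$ of $w$. The multiset of the $\omega(t_x)$, $\omega\in\Omega$, is stable under $\varphi$, since $L\subset\Q_\ell$. Distinct characters in $W\cdot\Omega$ are separated by $t_x$, so $w'$ stabilizes $\Omega$.

The stabilizer of $\Omega$ thus meets every conjugacy class of the finite group $W$. By Jordan's lemma it is equal to $W$.
\end{proof}

\subsection{A criterion for overconvergence}

\begin{thm}\label{field}
Let $M$ be an irreducible convergent subquotient of an overconvergent $F$-isocrystal $E$ on $X$. If the Frobenius polynomials of $M$ are defined over a number field, then $M$ is overconvergent.
\end{thm}

\begin{proof}
{\bf 1)} We may assume that $E$ is irreducible. It is a constant twist of an object with determinant of finite order, whose Frobenius eigenvalues are algebraic. Those of $M$ are algebraic too, so the twisting constant is algebraic. We may therefore assume that $\det E$ has finite order.

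Use the notation of \ref{facts}, and put $Q=H\cap G$. Choose a maximal torus $T\subset Q$. We view $M$ as an irreducible representation of $H$, and we let $\Omega$ be its multiset of $T$-weights.

{\bf 2)} Let $g\colon X'\to X$ be a connected finite \'etale cover on which the monodromy group of $E$ is $G$. The convergent monodromy group of $g^*E$ is contained in $Q$. Hence the semisimple part of Frobenius at a closed point $x$ of $X'$ is $Q$-conjugate to an element $t_x\in T$. This element represents $c_x$, so it is algebraic. The Frobenius eigenvalues of $g^*M$ at $x$ are the $\omega(t_x)$, $\omega\in\Omega$. By Lemma \ref{weyl}, $\Omega$ is stable under $W$.

{\bf 3)} The unipotent radical $R$ of $Q$ is normal in $H$, so it acts trivially on $M$. Let $\nu$ be the sum of the coroots attached to the roots of $T$ in $R$. It is a central cocharacter of $Q/R$ which depends only on the pair $(G,Q)$. It is therefore central in $H/R$. By Schur's lemma, $\langle\omega,\nu\rangle$ takes a single value $a$ on $\Omega$.

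By 2), we have $\langle\omega,w\nu\rangle=a$ for all $\omega\in\Omega$ and $w\in W$. Since $G$ is semisimple, $\sum_w w\nu=0$, and so $a=0$.

Let $G_1$ be the product of the simple factors of $G$ which are not contained in $Q$, and put $T_1=T\cap G_1$. The cocharacter $\nu$ has a non-zero component in each of these factors. Its $W$-conjugates therefore span the rational cocharacter space of $T_1$. It follows that $T_1$ acts trivially on $M$.

{\bf 4)} The group $Q\cap G_1$ is generated by $R$ and by conjugates of $T_1$, so it acts trivially on $M$. Thus $Q$ acts through $Q/(Q\cap G_1)=G/G_1$, and this action extends to $G$. In other words, $g^*M$ is overconvergent.

Then $g_*g^*M$ is overconvergent, and it has $M$ as a convergent direct summand. By \ref{facts}(a), the projector onto $M$ is overconvergent.
\end{proof}

\begin{cor}
If $M$ as in Theorem \ref{field} is an irreducible convergent subquotient which is not overconvergent, then it has no $\ell$-adic companion.
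\end{cor}

\begin{proof}
A companion would have algebraic Frobenius polynomials equal to those of $M$. By Deligne's finiteness theorem \cite{De2}, they would be defined over a number field.
\end{proof}

\section{Counterexamples}

On a smooth connected variety, continuous $p$-adic representations of the fundamental group correspond to unit-root convergent $F$-isocrystals \cite{Cr1}. We normalize this correspondence so that it preserves Frobenius polynomials. For each closed point $x$ we fix a geometric Frobenius element $\Fr_x$ in the fundamental group.

\subsection{Intermediate extensions}

\begin{prop}
There is an open immersion of couples $j\colon(Y,X)\to(X,X)$, with $X$ a smooth curve, and a pure admissible module $\M$ on $(Y,X)$, such that $j_{!+}\M$ is not pure.
\end{prop}

\begin{proof}
We use Dwork's unit-root crystal; see \cite{Ka}. Take a one-dimensional semi-abelian scheme over a smooth curve $X$, whose fibers are ordinary elliptic curves over $Y=X\setminus\{x\}$ and whose fiber at $x$ is a torus. Its formal group has height one everywhere. It therefore defines a unit-root convergent $F$-isocrystal $U$ of rank one on $X$. The pointwise weight of $U$ is $1$ on $Y$, while its Frobenius eigenvalue at $x$ is $\pm1$.

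On $Y$, the isocrystal $U$ is a convergent subobject of the first relative rigid cohomology of the family. By full faithfulness for couples \cite[Theorem 5.3]{KeN}, this inclusion is defined on $(Y,X)$. Hence $\M=j^+U$ is admissible and pure. The module $U$ has no non-zero submodule or quotient supported at $x$, so $j_{!+}\M=U$, which is not pure.
\end{proof}

\subsection{Prescribing Frobenius elements}

\begin{lem}\label{interp}
Let $X$ be a connected affine variety over $k$, and let $G$ be a finitely generated pro-$p$ group. For each closed point $x$, let $S_x\subset G$ be a non-empty subset. Assume that for every open normal subgroup $G'$, the map $S_x\to G/G'$ is surjective for all but finitely many $x$. Then there is a continuous homomorphism $\rho\colon\pi_1(X)\to G$ with $\rho(\Fr_x)\in S_x$ for all $x$.
\end{lem}

\begin{proof}
We use two consequences of Artin--Schreier theory. First, $H^2(\pi_1(X),\Z/p)$ injects into $H^2(X,\Z/p)=0$. Second, a character $\pi_1(X)\to\Z/p$ can take arbitrary values on finitely many $\Fr_x$. Indeed, the character attached to $y^p-y=h$ takes the value $\mathrm{Tr}_{k(x)/\mathbb F_p}h(x)$ at $\Fr_x$, up to sign, and finitely many values of $h$ can be prescribed.

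Let $G=G_0\supset G_1\supset\cdots$ be the lower $p$-central series. Its terms are open and normal with trivial intersection. The group $A_n=G_n/G_{n+1}$ is elementary abelian and central in $G/G_{n+1}$. Choose finite sets of closed points $\emptyset=\Sigma_{-1}\subset\Sigma_0\subset\Sigma_1\subset\cdots$ whose union is the set of all closed points, such that $S_x\to G/G_n$ is surjective for $x\notin\Sigma_{n-1}$.

We construct compatible homomorphisms $\rho_n\colon\pi_1(X)\to G/G_n$, together with elements $s_x\in S_x$ for $x\in\Sigma_{n-1}$, such that $\rho_n(\Fr_x)\equiv s_x$ modulo $G_n$. There is nothing to do for $n=0$.

Given $\rho_n$, choose for each $x\in\Sigma_n\setminus\Sigma_{n-1}$ an element $s_x\in S_x$ lifting $\rho_n(\Fr_x)$. By the first fact, $\rho_n$ lifts to a homomorphism $\rho'$ with values in $G/G_{n+1}$. By the second, there is a homomorphism $\eta\colon\pi_1(X)\to A_n$ with $\eta(\Fr_x)=s_x\rho'(\Fr_x)^{-1}$ for all $x\in\Sigma_n$. Put $\rho_{n+1}=\eta\rho'$.

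The limit $\rho$ satisfies $\rho(\Fr_x)=s_x$ for all $x$.
\end{proof}

\begin{thm}\label{any}
Let $X$ be a smooth connected affine variety, and let $w$ be any integer-valued function on its closed points. There is a convergent $F$-isocrystal of rank one on $X$ whose Frobenius eigenvalue at each $x$ lies in $\Q(\sqrt{1-4p})$ and has absolute value $q_x^{w(x)/2}$.
\end{thm}

\begin{proof}
The polynomial $z^2-z+p$ splits over $\Q_p$. Hence $p$ splits in the imaginary quadratic field $L=\Q(\sqrt{1-4p})$, and $p$ is a norm from $L$. Fix an embedding $L\subset\Q_p$.

By weak approximation at the two places above $p$, the elements $b/\bar b$ with $b\in L^\times$ are dense in $\Q_p^\times$. The elements of $L$ of norm $q_x^{w(x)}$ are therefore dense in $\Q_p^\times$ as well. Let $S_x$ be the set of those lying in $G=1+p\Z_p$, and apply Lemma \ref{interp}.
\end{proof}

Thus purity on a dense open subset gives no bound at all on the weights at the other points. This answers \cite[Remark 2.1.11]{AC}. A convergent isocrystal on $X$ is unipotent along every smooth divisor. The theorem therefore also shows that the hypothesis discussed in \cite[Remark 3.6.9]{AC} cannot be removed from part (ii) of \cite[Theorem 3.6.8]{AC}.

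\begin{cor}\label{dual}
On the couple $(\A^2,\A^2)$ there is a mixed module whose dual is not mixed.
\end{cor}

\begin{proof}
Let $i\colon\bZ\to(\A^2,\A^2)$ be a line and $j$ its complement. Apply Theorem \ref{any} to a function $w$ which vanishes outside $Z$ and is injective on the closed points of $Z$. Let $\cL$ be the resulting module, and put $\M=j_+j^!\DD\cL$. Then $j^!\M$ is a pure isocrystal and $i^!\M=0$, so $\M$ is mixed.

There is an exact sequence
\[
0\to i_+\N\to\DD\M\to\cL\to0,
\]
where $\N=i^+\cL[-1]$ is a Tate twist of the restriction of the isocrystal $\cL$ to $Z$. Since $i^!\cL$ is concentrated in degree $1$, we get $\cH^0(i^!\DD\M)=\N$.

If $\DD\M$ were mixed, then $i^!\DD\M$ would be mixed \cite[2.2.3(i), 2.2.4]{AC}. The rank one isocrystal $\N$ would then be pure on a dense open subset of $Z$. This contradicts the injectivity of $w$ on $Z$.
\end{proof}

\subsection{An isocrystal without companions}

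\begin{thm}\label{nocomp}
Let $L$ be a real quadratic field in which $p$ splits, embedded in $\Q_p$. There is an absolutely irreducible unit-root convergent $F$-isocrystal $M$ of rank two and trivial determinant on $\A^1$ with the following properties.
\begin{enumerate}
\item The Frobenius polynomials of $M$ have coefficients in $L$.
\item Every Frobenius eigenvalue $\alpha$ at a point $x$ has all its complex absolute values equal to $1$ and is a unit away from $p$. It satisfies $|v(\alpha)|\leq v(q_x)/2$ for every valuation $v$ above $p$.
\item No lisse $\ell$-adic sheaf and no overconvergent $F$-isocrystal has the same Frobenius polynomials as $M$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf 1)} Let $\mathfrak p$ be the place of $L$ defined by the embedding, and let $\mathfrak p'$ be the other place above $p$. Let $B$ be the set of elements of $L$ which are integral away from $\mathfrak p'$ and lie in the interval $(1,2)$ at both real places. By strong approximation, $B$ is dense in $\Z_p$. Put
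\[
B_d=\{2\}\cup\bigl\{b\in B:\ v_{\mathfrak p'}(b)\geq-\tfrac12v_{\mathfrak p'}(q^d)\bigr\}.
\]
For $b\in B_d$, the roots of $z^2-bz+1$ satisfy property 2 with $q_x=q^d$.

Let $G$ be the kernel of $\mathrm{SL}_2(\Z_p)\to\mathrm{SL}_2(\mathbb F_p)$, and put $S_d=\{g\in G:\tr(g)\in B_d\}$. These sets contain the identity and increase with $d$. Their union is dense in $G$, because the trace is a submersion outside the center.

By density, we can choose $g_0,\dots,g_r$ in this union such that the $g_ag_0^{-1}$ generate $G$ topologically and $\tr(g_0)\neq\tr(g_1)$. Take $d$ so large that $S_d$ contains all the $g_a$ and $\A^1$ has distinct closed points $x_0,\dots,x_r$ of degree $d$. Put $S_{x_a}=\{g_a\}$, and $S_x=S_{\deg x}$ for the other points.

Lemma \ref{interp} gives a homomorphism $\rho\colon\pi_1(\A^1)\to G$. It is surjective, so the associated isocrystal $M$ is absolutely irreducible. Properties 1 and 2 hold by construction.

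{\bf 2)} Suppose that a lisse sheaf or an overconvergent $F$-isocrystal $V$ has the same Frobenius polynomials as $M$. Then $V$ is pure of weight $0$. Let $N_n$ be the sum of its Frobenius traces over $\A^1(\mathbb F_{q^n})$, evaluated at a real place of $L$.

A point of exact degree $n$ contributes more than $1$. There are $O(q^{n/2})$ other points, and each contributes at least $-2$. Thus $N_n\geq q^n-O(q^{n/2})$.

On the other hand, $H^0_c(V)=0$, and $H^1_c(V)$ has weights $\leq1$ by \cite{De} or \cite{KeW}. The trace formula (\cite{ELS} in the $p$-adic case) forces $H^2_c(V)\neq0$. By duality, $V$ has a non-zero quotient pulled back from $\mathrm{Spec}\,k$. So there is a number $\alpha$ such that $\alpha^{\deg x}$ is a Frobenius eigenvalue at every $x$.

Since the determinant is trivial, the trace at $x$ is $\alpha^{\deg x}+\alpha^{-\deg x}$, which depends only on $\deg x$. This contradicts $\tr(g_0)\neq\tr(g_1)$.
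\end{proof}

Corollary \ref{dual} and Theorem \ref{nocomp} prove part (iii) of the Main Theorem.

\end{document}
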